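# A geometric criterion for tame norm relations in Euler systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many Euler systems are built by pushing forward cycles or Eisenstein classes along an embedding of Shimura varieties. Their tame norm relations have been proved by case-by-case computation, or by harmonic analysis on certain spherical varieties. We solve the underlying local problem for every affine variety with a reductive group action. The Hecke polynomial gives a norm relation if and only if a condition on stabilizers in Borel subgroups holds. This condition does not depend on the prime, and it yields the relation at split and inert primes alike. We also determine the ideal of all norm relations at completely split primes. For generically free actions it is generated by $q-1$ and a single Euler factor.

## 1. Introduction

### 1.1 The problem

Let $F_0$ be a number field, $G$ a connected reductive $F_0$-group, and $\nu:G\to T$ a surjection onto a one-dimensional torus. Fix $T\cong\mathbb G_m$ over $\bar F_0$. Let $X$ be an affine $F_0$-variety with a right $G$-action.

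In applications, $G=G'\times T$, the group $H\subset G$ is connected reductive, $V$ is a representation of $H$, and
$$X=V\times^HG,\qquad [v,g]=[vh^{-1},hg].$$
One takes $V=0$ for cycles, and a sum of two-dimensional representations for Eisenstein classes. The cases $T=\mathbb G_m$ and $T=\mathrm U(1)$ give cyclotomic and anticyclotomic systems.

Fix integral models. For almost every place $\mathfrak l$, with completion $F$, integers $\mathcal O$, uniformizer $\varpi$ and residue field $k$ of order $q$, put
$$K=G(\mathcal O),\qquad K_1=\ker(K\to T(k)),\qquad |T(k)|=q-\varepsilon,\quad\varepsilon=\pm1 .$$
Let $d=d_{\mathfrak l}$ be the degree of the splitting field of $G$ over $F$. For a ring $\mathbb Z[1/q]\subset R\subset\mathbb Q$, the spherical Hecke algebra $\mathcal H(G,R)$ acts on $K$-invariant functions on $X(F)$ by
$$(P\Phi)(x)=\sum_{g\in G(F)/K}P(g)\Phi(xg).$$
Call a function a *trace* if it has the form $\sum_{\gamma\in K/K_1}\gamma\Psi$ with $\Psi\in C_c^\infty(X(F),R)^{K_1}$. Let $\Phi_0$ be the indicator function of $X(\mathcal O)$, and put
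$$I_{\mathfrak l}(R)=\{P\in\mathcal H(G,R):P\Phi_0\text{ is a trace}\}.$$

The elements of $I_{\mathfrak l}(R)$ are the tame norm relations at $\mathfrak l$. This is the function-space form [LS, CFL] of Shah's problem of constructing zeta elements [Sh1]; §7.2 gives the dictionary. One wants $I_{\mathfrak l}(R)$ to contain an Euler factor.

To define Euler factors, let $\Theta$ be a finite union of geometric conjugacy classes of cocharacters $\theta$ of $G$ with $\langle\nu,\theta\rangle\ne0$. Embed $\bar F_0$ in $\bar F$, and let $\Theta_{\mathfrak l}$ be the union of the translates of $\Theta$ under the Frobenius $\sigma$. Let $B=AN$ be a Borel subgroup over $\mathcal O$, with half sum of positive roots $\rho$, and put $\Lambda=X_*(A)^\sigma$. Fix $j\in\mathbb Z$, a Tate twist. Define $P_{\Theta,\mathfrak l}$ to have normalized Satake transform
$$\prod_{o}\Big(1-q^{|o|(j+\langle\rho,\theta_o^+\rangle)}e^{\mathrm N o}\Big),\qquad \mathrm No=\sum_{\theta\in o}\theta. \tag{1.1}$$
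Here $o$ runs over the $\sigma$-orbits in $\Theta_{\mathfrak l}\cap X_*(A)$, and $\theta_o^+$ is the dominant conjugate of an element of $o$. When $\Theta$ is the class of the Shimura cocharacter of $G'\times T$, this is the Hecke polynomial of $G'$ evaluated at Frobenius.

### 1.2 Previous results

Loeffler, Skinner and Zerbes [LSZ] prove tame relations using explicit test vectors, zeta integrals and local multiplicity one. Their method has been carried out for several pairs of groups, including those of [GS, HJS, LS].

Shah [Sh1] gives a criterion that avoids multiplicity one but requires explicit double coset decompositions. He verifies it for $\mathrm{GSp}_4$, for the Friedberg–Jacquet pair in $\mathrm{GU}(1,2m-1)$ at split primes, and for the same pair at inert primes when $m=2$. The non-spherical case of $\mathrm{GSp}_6$ occupies the sequel [Sh2], which calls for a conceptual explanation of the "trace-imbuing" property of Hecke polynomials. A general theorem was anticipated, but not formulated, in [BBJ].

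The most general previous result is that of Cai, Fan and Lai [CFL]. They treat a class of smooth affine spherical varieties for split groups, and one non-split case. Their results for Eisenstein classes assume a mixed-characteristic version of work of Sakellaridis and Wang. In the converse direction, Groutides [Gr] proved Loeffler's conjecture that for $\mathrm{GL}_2\times\mathrm{GL}_2$ every norm relation is a multiple of the Euler factor modulo $q-1$.

### 1.3 New results

Write $B_x$ for the stabilizer of $x$ in $B$. Consider the following condition over $\bar F_0$.

> **$(\mathrm S_\Theta)$** For every $x\in X$ and every Borel subgroup $B\subset G$, either $\nu(B_x)=1$ or some member of $\Theta$ factors through $B_x$.

For $X=V\times^HG$, the groups $B_x$ are, up to conjugacy, the stabilizers $H_v\cap B$ of $H$ acting on $V\times\{\text{Borel subgroups}\}$.

**Theorem A.** *Let $\Theta$ consist of minuscule cocharacters.*

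*(a) If $(\mathrm S_\Theta)$ holds, then for almost all places $\mathfrak l$, with $R=\mathbb Z[1/(q\cdot d!)]$, the function $P_{\Theta,\mathfrak l}\Phi$ is a trace for every $\Phi\in C_c^\infty(X(F),R)^K$. In particular $P_{\Theta,\mathfrak l}\in I_{\mathfrak l}(R)$.*

*(b) Conversely, if $P_{\Theta,\mathfrak l}\in I_{\mathfrak l}(\mathbb Z[1/q])$ for almost all $\mathfrak l$ at which $G$ splits, then $(\mathrm S_\Theta)$ holds.*

No sphericity, smoothness or multiplicity one hypothesis is made.

We next find all norm relations. Let $A_x$ be the image of $B_x$ in $A=B/N$. These groups form a finite set $\mathcal D$. We use the unnormalized Satake transform
$$S(P)=\sum_{\lambda\in\Lambda}\ \sum_{n\in N(F)/N(\mathcal O)}P(\lambda(\varpi)n)\,[\lambda]\ \in R[\Lambda].$$

**Theorem B.** *There are an integer $c\geq1$ and a finite extension $F_1/F_0$ with the following property. For almost all $\mathfrak l$ split completely in $F_1$, with $R=\mathbb Z[1/cq]$,*
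$$I_{\mathfrak l}(R)=\big\{P:\ S(P)\mapsto0\text{ in }(R/(q-1))[\Lambda/X_*(D)]\text{ for all }D\in\mathcal D\text{ with }\nu(D^0)\neq1\big\}.$$

For $X=V\times^HG$, put $\mathcal W=V\oplus V^*\oplus\mathfrak h^\perp$, where $\mathfrak h^\perp\subset\mathfrak g^*$. Let $\Theta_X$ be the union of the classes of those injective cocharacters $\theta$ with $\langle\nu,\theta\rangle>0$ whose image is a maximal torus of some $B_x$.

**Theorem C.** *Suppose that $H$ acts on $\mathcal W$ with finite generic stabilizers. Enlarge $c$ if necessary and put $R=\mathbb Z[1/cq]$.*

*(a) For almost all $\mathfrak l$ we have $P_{\Theta_X,\mathfrak l}\in I_{\mathfrak l}(R)$.*

*(b) For almost all $\mathfrak l$ split completely in $F_1$ we have $I_{\mathfrak l}(R)=(q-1,\,P_{\Theta_X,\mathfrak l})$.*

*(c) Let $\mu$ be a cocharacter of $H$, minuscule in $G$, with $\langle\nu,\mu\rangle=1$. If its class $\Theta$ satisfies $(\mathrm S_\Theta)$, then $\Theta_X=\Theta$, and (b) holds with $R=\mathbb Z[1/q]$.*

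Thus every generically free triple $(G,H,V)$ has a canonical Euler factor, and this factor accounts for all its norm relations at completely split primes.

In §7 we check $(\mathrm S_\Theta)$ by linear algebra, and obtain tame norm relations at almost all places in the following settings.

* The Friedberg–Jacquet pair and its twisted forms, in every rank. The inert case was left open in [Sh1] for $m>2$.
* The pairs $\mathrm U(n)\subset\mathrm U(n)\times\mathrm U(n+1)$ and $\mathrm U(n)\subset\mathrm{SO}(2n+1)$. For the first, split places are treated in [LS]. These pairs were also studied in [Bo, Cor], with a Hecke action that need not be the geometric one; see [Sh1, §1.3] and [Sh3].
* $\mathrm{GL}_2$, $\mathrm{GL}_2\times\mathrm{GL}_2$ and its Asai form, $\mathrm{GSp}_4$, $\mathrm{GSp}_4\times\mathrm{GL}_2$, $\mathrm{GSp}_6$ and $\mathrm{GU}(2,2)$, all by one argument. Only the last case is new; an Euler system for that group, by Cauchi, Graham and Shah, is announced in [Sh1].

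Theorem C(c) proves optimality of the Euler factor in the second and third groups of examples.

We do not address wild norm relations, for which see [Lo], or the non-vanishing of the classes. We discard finitely many places, and at non-split places we invert $d!$. The explicit computations of [Sh1] are sharper in these two respects.

### 1.4 Method

A function can fail to be a trace only at a point whose stabilizer in $K$ is not contained in $K_1$. We show that a $K$-translate of such a point is fixed by a torus. Counting orbits of a finite subgroup of this torus reduces the Hecke operator to its centralizer. There a horospherical transform, which is injective with torsion coefficients, shows that the Euler factor acts by zero.

The orbit count is the Brauer homomorphism of Treumann and Venkatesh [TV], used here modulo prime powers. Section 3 adapts the local structure theorem [BLV, Kn] and its use in the Cartan decomposition of spherical varieties [GN, Sa]. For horospherical transforms in the spherical case, see [SV]. The use of the moment map in §6 is inspired by [Kn].

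## 2. Preliminaries

Fix an equivariant closed embedding of $X$ in a representation $E$ of $G$, and put $n=\dim E$.

Work for the moment over an algebraically closed field of characteristic zero. Every diagonalizable subgroup of $B_x$ lies in a diagonalizable subgroup that maps isomorphically onto $A_x$, and the latter is $N$-conjugate to $A_x$ [Mi, Ch. 16].

**Lemma 2.1.**

*(a) The set $\mathcal D$ is finite, and each $D\in\mathcal D$ equals $A_x$ for a point $x$ fixed by $D$.*

*(b) $(\mathrm S_\Theta)$ holds if and only if $X_*(D)\cap\Theta\ne\emptyset$ for every $D\in\mathcal D$ with $\nu(D)\ne1$.*

*(c) Let $Z\subset A$ be a closed subgroup fixing $x$, and let $M=Z_G(Z)^0$. Then the image $A_x^M$ of $(B\cap M)_x$ in $A$ contains $A_x^0$. Hence if $(\mathrm S_\Theta)$ holds and $\nu(Z)\neq1$, then $X_*(A_x^M)\cap\Theta\ne\emptyset$.*

*Proof.* After translating $x$ by $N$, the group $A_x$ is the stabilizer of $x$ in $A$. It is then an intersection of kernels of weights of $E$. This gives (a) and (b). For (c), choose a diagonalizable lift $D\subset B_x$ of $A_x$ containing $Z$. Then $D^0\subset M$. ∎

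The sets $\{x:A_x=D\}$ are constructible. So $\mathcal D$ and $(\mathrm S_\Theta)$ are unchanged by extension of the algebraically closed field.

Now return to a place $\mathfrak l$. We write $\Theta$ for $\Theta_{\mathfrak l}$; enlarging $\Theta$ preserves $(\mathrm S_\Theta)$. For any maximal $\mathcal O$-torus $A'\subset G$ put
$$e_\Theta(A')=\prod_o(1-[\mathrm No])\in\mathbb Z[X_*(A')^\sigma],$$
the product being over the $\sigma$-orbits in $\Theta\cap X_*(A')$. Since $\langle\nu,\sigma\theta\rangle=\varepsilon\langle\nu,\theta\rangle$, every orbit satisfies $\varepsilon^{|o|}=1$.

The transform $S$ is obtained from the normalized transform by the substitution $e^\lambda\mapsto q^{\langle\rho,\lambda\rangle}[\lambda]$. It is triangular for the dominance order, with powers of $q$ on the diagonal [Sh1, §4.4]. Since $\langle\rho,\theta^++\theta\rangle\in\mathbb Z$, it follows that $P_{\Theta,\mathfrak l}\in\mathcal H(G,\mathbb Z[1/q])$ and
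$$S(P_{\Theta,\mathfrak l})\equiv e_\Theta(A)\pmod{q-\varepsilon}. \tag{2.1}$$
For split $G$ with Weyl group $W$, the same triangularity gives an isomorphism
$$S:\mathcal H(G,R/(q-1))\xrightarrow{\ \sim\ }(R/(q-1))[\Lambda]^W. \tag{2.2}$$

The next lemma is a form of the criterion in [Sh1, §3.5].

**Lemma 2.2.** *Let $\Psi\in C_c^\infty(X(F),R)^K$. If $\Psi(x)\in(q-\varepsilon)R$ whenever $\mathrm{Stab}_K(x)\not\subset K_1$, then $\Psi$ is a trace.*

*Proof.* The set $\Omega=\{x:\Psi(x)\notin(q-\varepsilon)R\}$ is compact, open and $K$-stable. The finite group $K/K_1$ acts freely on the profinite set $\Omega/K_1$, so it has an open and closed fundamental domain $\Omega_1/K_1$. Since $[K:K_1]$ divides $q-\varepsilon$, the function $\Psi1_{\Omega_1}+[K:K_1]^{-1}\Psi1_{X(F)\setminus\Omega}$ is $R$-valued. Its trace is $\Psi$. ∎

We shall twice use the following consequence of the graded Nakayama lemma.

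> **(†)** Let $\mathbb G_m$ act linearly with positive weights on two affine spaces over a ring. An equivariant morphism between them is an isomorphism if its differential at $0$ is.

## 3. Horospheres

In this section $M$ is any connected reductive $\mathcal O$-group, $K_M=M(\mathcal O)$, and $B=AN$ is a Borel subgroup of $M$. The symbols $\Lambda$, $S$ and $A_y$ refer to $M$. Let $E$ be an $n$-dimensional right representation of $M_F$. Assume that the residue characteristic $\ell$ satisfies
$$\ell>\max(n^2,\dim M).$$

**Lemma 3.1.** *Let $x\in E(F)$ be a point not fixed by $M_{\rm der}$. There are a proper parabolic subgroup $Q=LU\supset B$, with $A\subset L$, and an $L(F)$-stable set $\Sigma\subset xM(F)$ with the following properties.*

*(a) For $y\in\Sigma$, the stabilizer of $y$ in $Q$ lies in $L$.*

*(b) If $\Omega\subset xM(F)$ is a finite union of $K_M$-orbits and $y\in\Sigma$, then $\{u\in U(F):yu\in\Omega\}$ is compact.*

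*(c) If also $\Omega\ne\emptyset$, then the set in (b) equals $U(\mathcal O)$ for some $y\in\Sigma$.*

*Proof.* Some irreducible summand of $E^*\otimes\bar F$ of dimension greater than one does not vanish at $x$. So there is a highest weight vector $f_1\in E^*\otimes\bar F$ that does not vanish on $xM$, and whose weight $\chi_1$ is not a character of $M$. We may choose $f_1$ over the field of definition of $\chi_1$, which has degree at most $n$.

Let $f$ be the product of the Galois conjugates of $f_1$, and let $\chi$ be its weight. As $M$ is irreducible, $f$ does not vanish on $xM$. For positive roots $\alpha$ we have $0\le\langle\chi,\alpha^\vee\rangle<n^2$. Let $Q=LU$ be the standard parabolic for which the roots of $L$ are those with $\langle\chi,\alpha^\vee\rangle=0$. It is proper, and $f(yg)=\chi(g)f(y)$ for $g\in Q$.

When $f(y)\ne0$, define $\psi(y)\in\mathfrak m^*$ by
$$\psi(y)(\eta)=\frac{d}{dt}\Big|_{t=0}\frac{f(y\exp t\eta)}{f(y)} .$$
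Then $\psi(yg)=\psi(y)\circ\mathrm{Ad}\,g$ for $g\in Q$, and $\psi(y)$ lies in the affine space $\mathcal A=\{\xi\in\mathfrak m^*:\xi|_{\mathfrak q}=d\chi\}$.

Let $\xi_0\in\mathcal A$ be the element that vanishes on the opposite nilradical $\mathfrak u^-$. It is fixed by $L$. The map
$$U\to\mathcal A,\qquad u\mapsto\xi_0\circ\mathrm{Ad}\,u, \tag{3.1}$$
has diagonal differential at $1$, with entries $\langle\chi,\alpha^\vee\rangle$ for the roots $\alpha$ of $U$. These entries are units. By (†), applied after an unramified extension, (3.1) is an isomorphism over $\mathcal O$.

Put $\Sigma=\{y\in xM(F):f(y)\ne0,\ \psi(y)=\xi_0\}$. Injectivity of (3.1) gives (a). The map $\psi$ is bounded on the compact set $\Omega\cap\{f=f(y)\}$, which gives (b).

For (c), call $y'\in\Omega$ *maximal* if $|f|$ attains its maximum on $\Omega$ at $y'$. The maximum is nonzero, since $K_M$ is Zariski dense. We claim that $\psi(y')\in\mathcal A(\mathcal O)$ for every maximal $y'$.

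Let $\eta\in\mathfrak u^-(\mathcal O)$. As $\ell$ exceeds the nilpotency class of $\mathfrak u^-$, we have $\exp(t\eta)\in K_M$ for $t\in\mathcal O$. So the polynomial $f(y'\exp t\eta)/f(y')$ takes integral values on $\mathcal O$. Its degree is less than $n^2<\ell$. By Lagrange interpolation its coefficients are integral, and the claim follows.

By (3.1), a maximal $y'$ can be written as $yu$ with $y\in\Sigma$ and $u\in U(\mathcal O)$. Then $yU(\mathcal O)\subset\Omega$. Conversely, $f$ is constant on $yU(F)$. So any $yu'\in\Omega$ is maximal, and the claim gives $u'\in U(\mathcal O)$. ∎

By (a), for $y\in\Sigma$ the group $A_y$ is the same whether computed in $M$ or in $L$.

**Corollary 3.2.** *For every $x\in E(F)$ there is $y\in xK_M$ that is fixed by $A_y$.*

*Proof.* If $M_{\rm der}$ fixes $x$, take $y=x$. Otherwise $xK_M$ meets $\Sigma$ by Lemma 3.1(c). Apply induction on $\dim M$ to $L$ and a point of the intersection. ∎

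Call $\lambda\in\Lambda$ *even* if $\varepsilon^{\langle\omega,\lambda\rangle}=1$ for every $\omega\in X^*(A)^\sigma$. This is no condition when $\varepsilon=1$.

**Proposition 3.3.** *Let $\bar R$ be a ring in which $q=\varepsilon$. Let $P\in\mathcal H(M,\bar R)$ be such that $S(P)$ is supported on even elements, and let $x\in E(F)$. Suppose that $S(P)$ maps to zero in $\bar R[\Lambda/X_*(A_y)^\sigma]$ for all $y\in xM(F)$. Then $P\Phi=0$ for every $K_M$-invariant function $\Phi:xM(F)\to\bar R$.*

*Proof.* We use induction on $\dim M$. Write $S(P)=\sum s_\lambda[\lambda]$.

If $M_{\rm der}$ fixes $x$, then it fixes the whole orbit. So $(P\Phi)(y)=\sum s_\lambda\Phi(y\lambda(\varpi))$. This sum vanishes because $A_y$ fixes $y$.

Otherwise take $Q$ and $\Sigma$ from Lemma 3.1. Each value of $P\Phi$ involves finitely many values of $\Phi$. So we may assume that $\Phi$, and hence $P\Phi$, is supported on finitely many $K_M$-orbits. Give $U(\mathcal O)$ measure one and put
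$$(\mathcal R\Phi)(y)=\int_{U(F)}\Phi(yu)\,du\qquad(y\in\Sigma).$$
This is a finite sum by Lemma 3.1(b), and $\mathcal R\Phi$ is $L(\mathcal O)$-invariant. Define $P_L\in\mathcal H(L,\bar R)$ by
$$P_L(l)=\delta(l)\sum_{u\in U(F)/U(\mathcal O)}P(lu),\qquad\delta(l)=|\det(\mathrm{Ad}\,l\mid\mathfrak u)| .$$
The Iwasawa decomposition and the identity $ulu'=l\,(l^{-1}ul)\,u'$ give
$$\mathcal R(P\Phi)=P_L(\mathcal R\Phi).$$

The Satake transform of $P_L$ is $\sum\delta(\lambda(\varpi))s_\lambda[\lambda]$. This equals $S(P)$, because $q=\varepsilon$ and the support is even. By induction, applied to each $L(F)$-orbit in $\Sigma$, we obtain $\mathcal R(P\Phi)=0$.

Suppose that $P\Phi\ne0$. Apply Lemma 3.1(c) to its support. We obtain $y\in\Sigma$ with $\mathcal R(P\Phi)(y)=(P\Phi)(y)\neq0$, a contradiction. ∎

## 4. The local theorem

Return to $G$, and assume that $\ell>\max(n^2,\dim G)$. Let $\Theta$ be $\sigma$-stable and satisfy $(\mathrm S_\Theta)$. Choose an integer $h\ge1$ with $|\langle\alpha,\theta\rangle|\le h$ for all roots $\alpha$ and all $\theta\in\Theta\cap X_*(A)$. In the minuscule case take $h=1$.

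**Proposition 4.1.** *Let $x\in X(F)$ with $\mathrm{Stab}_K(x)\not\subset K_1$. Then some point of $xK$ is fixed by an $\mathcal O$-homomorphism $\lambda:T\to G$ such that $\langle\nu,\lambda\rangle\ne0$ and all weights of $\lambda$ on $\mathfrak g$ have absolute value at most $dh$.*

*Proof.* Choose an element of $\mathrm{Stab}_K(x)\setminus K_1$. The closed subgroup it generates is the product of a pro-$\ell$ group and a finite group of order prime to $\ell$. Since $\ell\nmid|T(k)|$, there is $s\in\mathrm{Stab}_K(x)$ of finite order prime to $\ell$ with $\nu(s)\ne1$. The connected centralizer $M_1$ of $s$ is a reductive $\mathcal O$-subgroup of maximal rank, and $s$ is central in it.

Choose a Borel pair $A_1\subset B_1$ of $M_1$ over $\mathcal O$. By Corollary 3.2, after translating $x$ by $M_1(\mathcal O)$, the image $D_1$ of $(B_1)_x$ in $A_1$ fixes $x$. Over $\bar F$, extend $B_1$ to a Borel subgroup of $G$. Lemma 2.1(c), with $Z=\langle s\rangle$, gives $\theta\in\Theta\cap X_*(D_1)$.

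The group $D_1$ is defined over $F$. If $m$ is the size of the $\sigma$-orbit of $\theta$, then
$$\lambda_1=\sum_{i=0}^{m-1}\varepsilon^i\sigma^i\theta\ \in X_*(D_1)$$
satisfies $\sigma\lambda_1=\varepsilon\lambda_1$ and $\langle\nu,\lambda_1\rangle=m\langle\nu,\theta\rangle\ne0$. So $\lambda_1$ defines a homomorphism $T\to G$ that fixes $x$.

Now repeat the last two paragraphs with $M_2=Z_G(\lambda_1)$ and $Z=\lambda_1(T)$. Both $G$ and $T$ split over the unramified extension of degree $d$. Hence so do $M_2$ and the maximal torus of its Borel pair. This time, therefore, $m$ divides $d$, and the resulting $\lambda$ satisfies the bound. ∎

Fix such a $\lambda$, and put $M=Z_G(\lambda)$. Let $p>dh$ be a prime, and let $p^a$ be the exact power of $p$ dividing $q-\varepsilon$. Let $\Gamma\subset T(\mathcal O)$ be the Teichmüller lift of the subgroup of $T(k)$ of order $p^a$. It acts on $G(F)/K$ through $\lambda$. The next lemma is a variant of [Ko, Prop. 7.1].

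**Lemma 4.2.** *The group $\Gamma$ acts freely on the complement of $M(F)/K_M$ in $G(F)/K$.*

*Proof.* Let $1\neq\gamma\in\Gamma$, and suppose that $s=\lambda(\gamma)$ fixes $gK$. Let $F'$ be the splitting field of $T$, with integers $\mathcal O'$. Let $MU$ be the parabolic defined by $\lambda$ over $\mathcal O'$.

Write $g\in muG(\mathcal O')$ with $m\in M(F')$ and $u\in U(F')$. Since $s$ is central in $M$, we get $u^{-1}sus^{-1}\in U(\mathcal O')$.

The weights of $\lambda$ on $\mathfrak u$ are prime to $p$, so $\mathrm{Ad}\,s-1$ is invertible on $\mathfrak u(\mathcal O')$. By (†), the map $u\mapsto u^{-1}sus^{-1}$ is an automorphism of the $\mathcal O'$-scheme $U$. Thus $u\in U(\mathcal O')$ and $g\in M(F')G(\mathcal O')$.

By Lang's theorem, $H^1(\mathrm{Gal}(F'/F),M(\mathcal O'))$ is trivial. Hence $g\in M(F)K$. ∎

Choose a Borel pair $A_M\subset B_M$ of $M$ over $\mathcal O$, and let $S_M$ be the corresponding Satake transform.

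**Lemma 4.3.** *Let $P\in\mathcal H(G,R)$.*

*(a) If $\varepsilon=1$, there is a Borel pair $A\subset B$ of $G$ with $A=A_M$ and $B\cap M=B_M$, and $S_M(P|_M)\equiv S(P)\pmod{p^a}$.*

*(b) For either sign, if $S(P)\equiv e_\Theta(A)\pmod{p^a}$, then $S_M(P|_M)\equiv e_\Theta(A_M)\pmod{p^a}$.*

*Proof.* Let $A_0$ be the maximal split subtorus of $A_M$, and put $L=Z_G(A_0)$. Then $L\cap M=A_M$. A generic $B_M$-dominant cocharacter of $A_0$ defines a parabolic $Q=LU$ of $G$ with $Q\cap M=B_M$. Borel pairs over $\mathcal O$ are $K$-conjugate, so we may take $A\subset L$ and $B\subset Q$.

Define
$$\pi:G(F)/K\to\mathrm{Hom}(X^*(L)^\sigma,\mathbb Z),\qquad luK\mapsto\big(\omega\mapsto\mathrm{ord}\,\omega(l)\big).$$
We also write $\pi$ for the induced homomorphisms on $X_*(A)^\sigma$ and on $X_*(A_M)^\sigma=X_*(A_0)$. The second is injective, because $A_0$ is central in $L$.

View $P$ as a finitely supported function on $G(F)/K$. Its pushforward under $\pi$ is $\pi(S(P))$, and the pushforward of $P|_M$ is $\pi(S_M(P|_M))$. Both $P$ and $\pi$ are $\Gamma$-invariant. So Lemma 4.2 gives
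$$\pi(S_M(P|_M))\equiv\pi(S(P))\pmod{p^a}.$$

If $\varepsilon=1$, then $\lambda$ factors through $A_0$, so $L=A_M=A$. This proves (a), and also (b) in this case.

If $\varepsilon=-1$, it remains to show that $\pi(e_\Theta(A))=\pi(e_\Theta(A_M))$. Over the quadratic extension $F'$, the map $\lambda$ is a cocharacter of $L$ with centralizer $A_M$. So $A_M$, like $A$, lies in a Borel subgroup of $L_{F'}$, and the two tori are $L(F')$-conjugate.

Conjugation identifies $\Theta\cap X_*(A)$ with $\Theta\cap X_*(A_M)$. The identification respects $\sigma^2$, $\nu$ and the characters of $L$. For either torus, the $\sigma$-orbits $o$ correspond bijectively to the $\sigma^2$-orbits $o^+=\{\theta\in o:\langle\nu,\theta\rangle>0\}$. Moreover
$$\pi(\mathrm No)(\omega)=2|o^+|\langle\omega,\theta\rangle\qquad(\theta\in o^+).$$
So the two products agree. ∎

**Theorem 4.4.** *Let $\mathbb Z[1/(q\cdot(dh)!)]\subset R\subset\mathbb Q$ and $P\in\mathcal H(G,R)$. Assume one of the following.*

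*(i) $S(P)\equiv e_\Theta(A)\pmod{q-\varepsilon}$.*

*(ii) $G$ is split, and $S(P)$ maps to zero in $(R/(q-1))[\Lambda/X_*(D)]$ for every $D\in\mathcal D$ with $\nu(D^0)\ne1$.*

*Then for every $\Phi\in C_c^\infty(X(F),R)^K$ and every $x$ with $\mathrm{Stab}_K(x)\not\subset K_1$,*
$$(P\Phi)(x)\in(q-\varepsilon)R.$$
*In particular $P\Phi$ is a trace.*

*Proof.* Since $P\Phi$ is $K$-invariant, we may assume that $x$ is fixed by a homomorphism $\lambda$ as in Proposition 4.1. It suffices to prove that $(P\Phi)(x)\equiv0\pmod{p^a}$ for each prime $p>dh$.

The function $g\mapsto P(g)\Phi(xg)$ on $G(F)/K$ is $\Gamma$-invariant. By Lemma 4.2,
$$(P\Phi)(x)\equiv(P|_M\,\Phi)(x)\pmod{p^a}.$$
We show that the right side vanishes by applying Proposition 3.3 to $M$ and $\bar R=R/p^a$.

Let $y\in xM(F)$, and let $A_y^M$ be the image of $(B_M)_y$ in $A_M$. The point $y$ is fixed by $\lambda$.

In case (i), Lemma 4.3(b) gives $S_M(P|_M)=e_\Theta(A_M)$ over $\bar R$. Its support is even, since $\langle\omega,\mathrm No\rangle$ is a multiple of $|o|$ for $\sigma$-invariant $\omega$. By Lemma 2.1(c), $X_*(A_y^M)$ contains some $\theta\in\Theta$. Being $\sigma$-stable, it contains the whole orbit $o$ of $\theta$. So the factor $1-[\mathrm No]$ vanishes modulo $X_*(A_y^M)^\sigma$.

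In case (ii), use the Borel pair of Lemma 4.3(a), so that $S_M(P|_M)=S(P)$ over $\bar R$. The torus $A_y^0$ contains the image of $\lambda$, so $\nu(A_y^0)\neq1$. It lies in $A_y^M$ by Lemma 2.1(c). So $S(P)$ vanishes modulo $X_*(A^M_y)$.

In both cases Proposition 3.3 applies. The last assertion follows from Lemma 2.2. ∎

Theorem A(a) follows from (2.1) and Theorem 4.4(i).

## 5. The obstruction

For each $D\in\mathcal D$, choose a point $x_D$ fixed by $D$ with $A_{x_D}=D$. If $\nu(D)\ne1$, also choose $s_D\in D$ of finite order with $\nu(s_D)\ne1$. Let $F_1/F_0$ be a finite Galois extension over which the Borel pair and these points are defined and $A$ is split.

For $\mathfrak l$ split completely in $F_1$, let $n_D$ be the order of the image of $D(F)\cap A(\mathcal O)$ in $T(k)$. It divides $q-1$. If $\nu(D)\neq1$, then $n_D>1$ for almost all such $\mathfrak l$.

**Proposition 5.1.** *For almost all $\mathfrak l$ split completely in $F_1$, every $R$, every $P\in I_{\mathfrak l}(R)$ and every $D\in\mathcal D$, the element $S(P)$ maps to zero in $(R/n_D)[\Lambda/X_*(D)]$.*

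*Proof.* Write $x=x_D$. Since $N$ is unipotent and $X$ is affine, the orbit $xN$ is closed, and the orbit map $N\to xN$ has an algebraic section. This section is integral at almost all places. So we may assume that
$$xN(F)\cap X(\mathcal O)=xN(\mathcal O). \tag{5.1}$$

Give $N_x(F)\backslash N(F)$ the invariant measure for which the image of $N(\mathcal O)$ has mass one. Compact open sets have mass in $\mathbb Z[1/q]$. For $a\in A(F)$ and $\Psi\in C_c^\infty(X(F),R)$ put
$$J_a(\Psi)=\int_{N_x(F)\backslash N(F)}\Psi(xna)\,dn.$$
For $t\in D(F)$, a change of variables gives $J_{ta}=q^{m(t)}J_a$ for an integer $m(t)$. This integer is zero if $t\in A(\mathcal O)$.

Suppose that $\Psi$ is $K_1$-invariant. By the Bruhat decomposition, we may choose representatives $\gamma$ of $K/K_1$ in $A(\mathcal O)$. Then
$$J_a\Big(\sum_\gamma\gamma\Psi\Big)=\sum_\gamma J_{a\gamma}(\Psi).$$
The summand is constant on the cosets of a subgroup of $K/K_1$ of order $n_D$. So $J_a$ takes every trace into $n_DR$.

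Put $r(\lambda)=J_{\lambda(\varpi)}(\Phi_0)\bmod n_D$. As $q\equiv1\pmod{n_D}$, this is a function on $\Lambda/X_*(D)$. By (5.1), $r(0)=1$. Write $S(P)=\sum s_\beta[\beta]$. The Iwasawa decomposition and invariance of the measure give
$$\sum_\beta s_\beta\,r(\lambda+\beta)\equiv J_{\lambda(\varpi)}(P\Phi_0)\equiv0\pmod{n_D}\qquad(\lambda\in\Lambda). \tag{5.2}$$

We next bound the support of $r$. Each character of $A/D$ defines a $B$-semi-invariant function on $xB$. By the Lie–Kolchin theorem, applied to its ideal of denominators, this function is a quotient of regular semi-invariants on the affine variety $\overline{xB}$. So there are regular semi-invariants $f_1,\dots,f_m$ on $\overline{xB}$, with $f_i(x)=1$, whose weights $\chi_i$ form a basis of $X^*(A/D)\otimes\mathbb Q$. We have $f_i(xna)=\chi_i(a)$, and $f_i$ is bounded on integral points. Hence $\langle\chi_i,\lambda\rangle$ is bounded below on the support of $r$.

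Embed $\Lambda/X_*(D)$ in $\mathbb Z^m$ by means of the $\chi_i$. Then $\hat r=\sum r(\lambda)t^\lambda$ belongs to $(R/n_D)[[t_1,\dots,t_m]][t_1^{-1},\dots,t_m^{-1}]$, and (5.2) reads
$$\Big(\sum s_\beta t^{-\beta}\Big)\hat r=0.$$
The ring $R/n_D$ is a product of rings $\mathbb Z/p^a$, and $\hat r$ is nonzero modulo each $p$. Power series over $\mathbb F_p$ form a domain, so $\hat r$ is not a zero divisor. The proposition follows. ∎

**Proof of Theorem A(b).** Let $D\in\mathcal D$ with $\nu(D)\ne1$. Choose a place $\mathfrak l$ as in Proposition 5.1 with $n_D>1$ and $P_{\Theta,\mathfrak l}\in I_{\mathfrak l}(\mathbb Z[1/q])$. Let $p$ be a prime dividing $n_D$. By (2.1), $\prod_{\theta}(1-[\theta])$ vanishes in $\mathbb F_p[\Lambda/X_*(D)]$. This ring is a domain, so some $\theta\in\Theta$ lies in $X_*(D)$. Now apply Lemma 2.1(b). ∎

**Proof of Theorem B.** For each $D\in\mathcal D$ with $\nu(D^0)\ne1$, choose $\theta_D\in X_*(D)$ with $\langle\nu,\theta_D\rangle\ne0$. Let $\Theta$ be the union of their classes, and let $h$ be as in §4. Let $c_0$ be a common multiple of the orders of the groups $D/D^0$ for $D\in\mathcal D$. Take $c$ divisible by $c_0$, by $h!$ and by each $\langle\nu,\theta_D\rangle$.

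If $\nu(D^0)\neq1$, then $(q-1)/n_D$ divides $\langle\nu,\theta_D\rangle$, so $n_DR=(q-1)R$. Proposition 5.1 now gives one inclusion.

For the other, note that $(\mathrm S_\Theta)$ holds when $\nu$ is replaced by $\nu^{c_0}$. This replacement enlarges $K_1$ by an index dividing $c_0$, which is invertible in $R$. So it does not change which functions are traces. Apply Theorem 4.4(ii). ∎

## 6. A linear test, and the proof of Theorem C

In this section $X=V\times^HG$, and we work over $\mathbb C$. Identify $\mathfrak h^*$ with an $H$-stable complement of $\mathfrak h^\perp$ in $\mathfrak g^*$. Define an $H$-equivariant map
$$\mathsf m:\mathcal W\to\mathfrak g^*,\qquad \mathsf m(v,v^*,\xi)=\big(\eta\mapsto\langle v\eta,v^*\rangle\big)+\xi ,$$
where the first term lies in $\mathfrak h^*$. For fixed $v$, it is a linear surjection from $V^*\oplus\mathfrak h^\perp$ onto $\mathfrak h_v^\perp$. It induces the moment map of $T^*X=\mathcal W\times^HG$.

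Let $\kappa:\mathfrak g^*\to\mathfrak a^*/W$ be the coadjoint quotient. If $\xi$ vanishes on $\mathfrak n$, then $\kappa(\xi)$ is the class of $\xi|_{\mathfrak a}$.

**Lemma 6.1 (linear test).** *Let $Z\subset H$ be diagonalizable. Suppose that each vector in a Zariski dense subset of $\mathcal W^Z$ is fixed by a cocharacter of $H$ belonging to $\Theta$. Then every group $H_v\cap B$ that contains $Z$ contains a member of $\Theta$.*

*Proof.* Let $\mathcal Z\subset\mathfrak a^*/W$ be the image of the union of the hyperplanes $\theta^\perp$, for $\theta\in\Theta\cap X_*(A)$. It is closed.

Suppose that $\theta\in\Theta$ fixes $w=(v,v^*,\xi)$. Then $\mathsf m(w)$ is $\theta$-invariant, so it vanishes on the nilradical of some Borel subgroup containing $\theta$. It also vanishes on $\mathrm{Lie}\,\theta\subset\mathfrak h_v$. Hence $\kappa(\mathsf m(w))\in\mathcal Z$. By density, $\kappa(\mathsf m(\mathcal W^Z))\subset\mathcal Z$.

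Now let $Z\subset H_v\cap B$. Choose a maximal diagonalizable subgroup $D$ of $H_v\cap B$ containing $Z$, and a maximal torus $A\supset D$ of $B$. Let $\chi\in\mathfrak a^*$ vanish on $\mathrm{Lie}\,D$, and extend it by zero on $\mathfrak n$.

Then $\chi$ vanishes on $\mathfrak h_v\cap\mathfrak b$, so it extends to an element of $\mathfrak h_v^\perp$. The pairs $(v^*,\xi)$ with $\mathsf m(v,v^*,\xi)|_{\mathfrak b}=\chi$ therefore form a nonempty $D$-stable affine space. This space has a $D$-fixed point, so the class of $\chi$ lies in $\mathcal Z$.

Thus $(\mathrm{Lie}\,D)^\perp$ lies in a finite union of hyperplanes $\theta^\perp$, and hence in one of them. That $\theta$ factors through $D$. ∎

To verify $(\mathrm S_\Theta)$, it is therefore enough to check the following: *for each semisimple $s\in H$ with $\nu(s)\ne1$, a generic vector of $\mathcal W^s$ is fixed by a member of $\Theta$.*

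**Lemma 6.2.** *Let $w\in\mathcal W$, and suppose that $H_w^0$ is the image of an injective cocharacter $\theta$ with $\langle\nu,\theta\rangle>0$. Then $\theta\in\Theta_X$.*

*Proof.* Put $M=Z_G(\theta)$, and choose $A$ containing the image of $\theta$. The image of the differential of a moment map at a point is the annihilator of the Lie algebra of its stabilizer. So the differential at $(w,1)$ of
$$\mathcal W\times G\to\mathfrak g^*,\qquad(w',g)\mapsto \mathsf m(w')\circ\mathrm{Ad}\,g,$$
has image $(\mathrm{Lie}\,\theta)^\perp$. Taking $\theta$-invariants shows that the restriction $\mathcal W^\theta\times M\to\mathfrak m^*\cap(\mathrm{Lie}\,\theta)^\perp$ is dominant. Its image is $M$-stable, so it contains a dense subset of the hyperplane $\theta^\perp\subset\mathfrak a^*$.

Each $\chi$ in this subset vanishes on the Lie algebra of the stabilizer of some $\theta$-fixed point $x=[v,g]$. Hence $\chi$ vanishes on $\mathrm{Lie}\,A_x\supset\mathrm{Lie}\,\theta$. Since $\mathcal D$ is finite, some such $A_x^0$ equals the image of $\theta$. ∎

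**Proposition 6.3.** *Suppose that $H$ has finite generic stabilizers on $\mathcal W$. Then every $D\in\mathcal D$ with $\nu(D^0)\ne1$ contains a member of $\Theta_X$.*

*Proof.* Choose maximal compact subgroups $H_c\subset G_c$. Then $\mathcal W$ is the complexification of the real orthogonal representation $\mathcal W_{\mathbb R}=V\oplus\mathfrak h_c^\perp$ of $H_c$. The Lie algebra of the stabilizer of a real vector in $H$ is the complexification of that in $H_c$.

We claim that if $w\in\mathcal W_{\mathbb R}$ and $\nu$ is nontrivial on $(H_c)_w^0$, then $w$ is fixed by a member of $\Theta_X$.

Among the real vectors whose stabilizer $C$ in $H_c$ satisfies $C\subset(H_c)_w$ and $\nu(C^0)\ne1$, choose $w'$ with $\dim C$ minimal. Let $\mathcal N$ be the normal space to its orbit. By the slice theorem, for small $u\in\mathcal N$ the stabilizer of $w'+u$ is $C_u$, and the orbits of these vectors fill a neighbourhood of $w'$. So some $C_u$ is finite. Hence the weights on $\mathcal N$ of a maximal torus $T_C\subset C$ span its rational character space.

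Suppose that $\dim T_C\ge2$. Then some weight $\beta$ is not a multiple of $\nu|_{T_C}$. Take a small $u\ne0$ in the real weight space of $\pm\beta$. The group $C_u$ contains $(\ker\beta)^0$, on which $\nu$ is nontrivial, but it does not contain $T_C$. This contradicts minimality.

So $C^0$ has rank one. It has a nontrivial character, so it is a circle. Lemma 6.2, applied to $w'$, proves the claim.

Now suppose that $H_v\cap B$ contains a torus $Z$ with $\nu(Z)\ne1$. After conjugation in $H$, we may assume that $Z$ is the complexification of a torus of $H_c$. Real vectors are then Zariski dense in $\mathcal W^Z$, and the claim applies to each of them. Lemma 6.1 completes the proof. ∎

**Proof of Theorem C.** (a) By Proposition 6.3, $(\mathrm S_{\Theta_X})$ holds with $\nu^{c_0}$ in place of $\nu$. The degrees $d_{\mathfrak l}$ are bounded. Enlarge $c$ so that it is divisible by all the numbers $(d_{\mathfrak l}h)!$, and apply Theorem 4.4(i).

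(b) Each $\theta\in\Theta_X\cap\Lambda$ is $W$-conjugate to a generator of some $X_*(D)$. By Theorem B, Proposition 6.3 and (2.2), we have $P\in I_{\mathfrak l}(R)$ if and only if $S(P)$ is divisible in $(R/(q-1))[\Lambda]$ by $1-[\theta]$ for every such $\theta$.

Distinct $\theta,\theta'\in\Theta_X\cap\Lambda$ are not proportional. So $1-[\theta']$ is not a zero divisor modulo $1-[\theta]$. The condition is therefore divisibility by the product $e_{\Theta_X}(A)$. This product is $W$-invariant and is not a zero divisor, so the quotient is $W$-invariant. Now apply (2.1) and (2.2).

(c) The set $\Theta_X$ is nonempty by Proposition 6.3, since $\mu$ factors through some $H\cap B$. If $\theta\in\Theta_X$, then $(\mathrm S_\Theta)$ shows that a conjugate of $\mu$ is a multiple of $\theta$. As $\langle\nu,\mu\rangle=1$, it equals $\theta$. So $\Theta_X=\Theta$.

The groups $D$ with $X_*(D)=\mathbb Z\theta$ have $n_D=q-1$. Hence Proposition 5.1 and the argument for (b) give $I_{\mathfrak l}\subset(q-1,P_{\Theta,\mathfrak l})$ over $\mathbb Z[1/q]$. Theorem A(a) gives the reverse inclusion. ∎

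## 7. Applications

### 7.1 Verification of the criterion

In each example, $G=G'\times T$, the group $H$ maps to $T$ by $\nu$, and $\Theta$ is the class of a cocharacter $\mu$ of $H$. We describe the groups over $\mathbb C$, so the conclusions apply to all their forms. The cocharacters we find are $H$-conjugate to $\mu$. Thus the same arguments apply to similitude variants, in which a central torus is added to both $H$ and $G'$. We omit trivial summands of $\mathcal W$.

Throughout, $s\in H$ is semisimple with $\nu(s)\ne1$, and a subscript $\zeta$ denotes its $\zeta$-eigenspace.

**(1) Gan–Gross–Prasad.** Take $H=\mathrm{GL}(Y)\subset G'=\mathrm{GL}(Y)\times\mathrm{GL}(Y\oplus\mathbb C)$, with $V=0$, $\nu=\det$ and $\mu=\mathrm{diag}(t,1,\dots,1)$.

Suppose that $s$ fixes a pair of flags. Choose an eigenvalue $\zeta\ne1$. Then $Y_\zeta$ is the whole $\zeta$-eigenspace in both $Y$ and $Y\oplus\mathbb C$. The two flags induced on $Y_\zeta$ are split by a common basis. Scale one basis vector by $t$, and fix the other basis vectors and the other eigenspaces. This conjugate of $\mu$ fixes both flags, so $(\mathrm S_\Theta)$ holds.

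**(2) Friedberg–Jacquet.** Take $H=\mathrm{GL}(Y)\times\mathrm{GL}(Y')\subset G'=\mathrm{GL}(Y\oplus Y')$ with $\dim Y=\dim Y'$. Let $V=0$, $\nu=\det_Y/\det_{Y'}$ and $\mu=\mathrm{diag}(t,1,\dots,1)\in\mathrm{GL}(Y)$.

Here $\mathcal W$ consists of pairs $a:Y\to Y'$ and $b:Y'\to Y$. Since $\nu(s)\ne1$ and the dimensions agree, there is $\zeta$ with $\dim Y_\zeta>\dim Y'_\zeta$. For generic $(a,b)\in\mathcal W^s$,
$$Y_\zeta=(\ker a\cap Y_\zeta)\oplus(\mathrm{im}\,b\cap Y_\zeta),\qquad\ker a\cap Y_\zeta\ne0. \tag{7.1}$$
Scale a line in $\ker a\cap Y_\zeta$ by $t$, and fix a complement in $Y$ that contains $\mathrm{im}\,b$. This cocharacter fixes $(a,b)$. Lemma 6.1 gives $(\mathrm S_\Theta)$.

**(3) Unitary in odd orthogonal.** Take $H=\mathrm{GL}(Y)\subset G'=\mathrm{SO}(Y\oplus Y^*\oplus\mathbb C)$, with $V$, $\nu$ and $\mu$ as in (1).

Here $\mathcal W$ consists of tuples $(a,b,y,y^*)$, where $a:Y\to Y^*$ and $b:Y^*\to Y$ are alternating, $y\in Y$ and $y^*\in Y^*$. Since $\det s\ne1$, there is $\zeta\ne1$ such that either $\dim Y_\zeta>\dim Y_{1/\zeta}$, or $\zeta=-1$ and $\dim Y_\zeta$ is odd. In both cases (7.1) holds for a generic element of $\mathcal W^s$.

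Use the cocharacter from (2), with a complement that also contains the other eigenspaces. It fixes $a$ and $b$. It fixes $y$ and $y^*$ because they belong to the eigenvalue $1$. So $(\mathrm S_\Theta)$ holds.

**(4) Eisenstein classes.** Let $Y_1,\dots,Y_r$ be planes, and let $H\subset\prod\mathrm{GL}(Y_i)$ be the subgroup on which all the determinants agree. Let $\nu$ be the common determinant, and let $\mu=(\mathrm{diag}(t,1))_i$. Let $V$ be a sum of copies of the $Y_i$ or their duals.

Suppose that, up to trivial summands, $\mathfrak g/\mathfrak h$ is a sum of spaces $\mathrm{Hom}(Y_i,Y_j)$. Form a graph on $\{1,\dots,r\}$ with one edge for each summand, allowing loops.

**Proposition 7.1.** *If each connected component of this graph contains at most one cycle, then $(\mathrm S_\Theta)$ holds.*

*Proof.* Put $z=\nu(s)\neq1$. Choose a function $e:\{\zeta:\zeta^2\ne z\}\to\{0,1\}$ with $e(\zeta)+e(z/\zeta)=1$ and $e(1)=0$.

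If $s$ is not scalar on $Y_i$, let $\theta(t)$ act on $Y_{i,\zeta}$ by $t^{e(\zeta)}$. This fixes all $s$-invariant vectors, covectors and homomorphisms that involve only such planes.

If $s$ is a scalar $\zeta$ on $Y_i$, then $\zeta^2=z$. So $Y_i$ has no invariant vector or covector. It admits nonzero $s$-equivariant maps only to and from planes on which $s$ is the same scalar.

Consider a connected component of the subgraph formed by the planes with a given scalar. For a generic element of $\mathcal W^s$, the maps along a spanning tree identify all these planes. At most one edge remains, and it gives a diagonalizable endomorphism. Let $\theta(t)$ be $\mathrm{diag}(t,1)$ in an eigenbasis, or in any basis if no edge remains.

The resulting $\theta$ is conjugate to $\mu$ and fixes the given element of $\mathcal W^s$. Apply Lemma 6.1. ∎

The proposition covers the following cases.

| $G'$ | $V$ | Graph | Euler factor |
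|---|---|---|---|
| $\mathrm{GL}_2$ | $Y_1\oplus Y_1$ | one vertex | standard |
| $\mathrm{GL}_2\times\mathrm{GL}_2$ or its Asai form | $Y_1$ | loop | tensor product or Asai |
| $\mathrm{GSp}_4$ | $Y_1\oplus Y_2$ | edge | spin |
| $\mathrm{GSp}_4\times\mathrm{GL}_2$ | $Y_1$ | edge and loop | spin $\otimes$ standard |
| $\mathrm{GSp}_6$ | $Y_1$ | triangle | spin |
| $\mathrm{GU}(2,2)$ | $Y_1$ | double edge | exterior square |

**Optimality.** The generic stabilizer on $\mathcal W$ is trivial in (1), in (3) and in every row of the table.

* In (1), it commutes with a generic endomorphism and fixes a cyclic vector.
* In (3), it fixes the vectors $(ba)^iy$ and $(ba)^iby^*$, which generically span $Y$.
* In the table, a spanning tree embeds it in a single $\mathrm{GL}_2$. There it fixes two independent vectors, or it commutes with a generic endomorphism and fixes a cyclic vector.

Theorem C(c) therefore gives $I_{\mathfrak l}(\mathbb Z[1/q])=(q-1,P_{\Theta,\mathfrak l})$ in all these cases, for almost all $\mathfrak l$ split completely in $F_1$.

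### 7.2 Norm-compatible classes

Let $G=G'\times T$ and $X=V\times^HG$. Fix a prime $p$. As in [Sh1], suppose we are given a Mackey pushforward from the $\mathbb Z_p$-valued Schwartz functions on the adelic points of $V$ to a cohomological Mackey functor for $G$. The data at finitely many bad places are held fixed. The basic example is the pushforward of cycles or Eisenstein classes to the integral étale cohomology of a Shimura variety.

Let $z_1$ be the image of the standard Schwartz function. For a squarefree product $\mathfrak n$ of good places, let $K[\mathfrak n]$ be the level obtained by replacing $K$ with $K_1$ at each $\mathfrak l\mid\mathfrak n$.

**Corollary 7.2.** *Suppose that $\Theta$ is minuscule and satisfies $(\mathrm S_\Theta)$. Let $\mathfrak n$ run over the squarefree products of places $\mathfrak l$ that lie outside a suitable finite set and satisfy $d_{\mathfrak l}<p$. Then $z_1$ extends to a family of integral classes $z_{\mathfrak n}$ of level $K[\mathfrak n]$ with*
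$$\mathrm{pr}_{K[\mathfrak{nl}],K[\mathfrak n],*}(z_{\mathfrak{nl}})=(P_{\Theta,\mathfrak l})_*\,z_{\mathfrak n}\qquad(\mathfrak l\nmid\mathfrak n).$$

*Proof.* Put $P=P_{\Theta,\mathfrak l}$ and $\phi=1_{V(\mathcal O)}$. Shah's criterion and gluing theorem [Sh1, §§3.2, 3.4, 3.5] produce the classes under the following local hypothesis. For all $g\in G(F)$ and $v\in V(F)$, the number
$$\sum_{h\in H(\mathcal O)\backslash H(F)}P(hg)\,\phi(vh^{-1}) \tag{7.2}$$
must be divisible by the index $[H_v(F)\cap gKg^{-1}:H_v(F)\cap gK_1g^{-1}]$.

This index is the order of the image of $\mathrm{Stab}_K([v,g])$ in $T(k)$. So it divides $q-\varepsilon$, and it equals $1$ when the stabilizer lies in $K_1$.

By Lang's theorem, $X(\mathcal O)$ is the image of $V(\mathcal O)\times K$ at almost all places. Hence (7.2) equals $(P^t\Phi_0)([v,g])$, where $P^t(g)=P(g^{-1})$. Finally, $P^t=P_{-\Theta,\mathfrak l}$, and $(\mathrm S_{-\Theta})$ is the same condition as $(\mathrm S_\Theta)$. So Theorem 4.4(i) gives the required divisibility. ∎

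For the groups listed in §1.3 we have $d_{\mathfrak l}\le2$. For odd $p$, the corollary therefore gives the tame norm relations at all but finitely many places, split or inert.

## References

[BBJ] R. Boumasmoud, E. H. Brooks, D. Jetchev, *Horizontal distribution relations for special cycles on unitary Shimura varieties: split case*, arXiv:1611.09425.

[BLV] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. 84 (1986).

[Bo] R. Boumasmoud, *General horizontal norm compatible systems on unitary Shimura varieties*, arXiv:2106.12540.

[CFL] L. Cai, Y. Fan, S. Lai, *Euler systems and relative Satake isomorphism*, arXiv:2410.18392.

[Cor] C. Cornut, *An Euler system of Heegner type*, preprint, 2018.

[GN] D. Gaitsgory, D. Nadler, *Spherical varieties and Langlands duality*, Mosc. Math. J. 10 (2010).

[Gr] A. Groutides, *On Rankin–Selberg integral structures and Euler systems for $\mathrm{GL}_2\times\mathrm{GL}_2$*, arXiv:2407.01377.

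[GS] A. Graham, S. W. A. Shah, *Anticyclotomic Euler systems for unitary groups*, Proc. Lond. Math. Soc. 127 (2023).

[HJS] C.-Y. Hsu, Z. Jin, R. Sakamoto, *Euler systems for $\mathrm{GSp}_4\times\mathrm{GL}_2$*, arXiv:2011.12894.

[Kn] F. Knop, *The asymptotic behavior of invariant collective motion*, Invent. Math. 116 (1994).

[Ko] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986).

[Lo] D. Loeffler, *Spherical varieties and norm relations in Iwasawa theory*, J. Théor. Nombres Bordeaux 33 (2021).

[LS] S. Lai, C. Skinner, *Anti-cyclotomic Euler system of diagonal cycles*, arXiv:2408.01219.

[LSZ] D. Loeffler, C. Skinner, S. L. Zerbes, *Euler systems for $\mathrm{GSp}(4)$*, J. Eur. Math. Soc. 24 (2022).

[Mi] J. S. Milne, *Algebraic Groups*, Cambridge University Press, 2017.

[Sa] Y. Sakellaridis, *Spherical varieties and integral representations of $L$-functions*, Algebra Number Theory 6 (2012).

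[Sh1] S. W. A. Shah, *On constructing zeta elements for Shimura varieties*, arXiv:2409.03517.

[Sh2] S. W. A. Shah, *Horizontal norm compatibility of cohomology classes for $\mathrm{GSp}_6$*, arXiv:2409.03738.

[Sh3] S. W. A. Shah, *Explicit Hecke descent for special cycles*, arXiv:2310.01677.

[SV] Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).

[TV] D. Treumann, A. Venkatesh, *Functoriality, Smith theory, and the Brauer homomorphism*, Ann. of Math. 183 (2016).
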